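\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{mechanism}[theorem]{Mechanism}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PUB}{\mathrm{PUB}}
\newcommand{\SRev}{\mathrm{SRev}}
\newcommand{\PRev}{\mathrm{PRev}}
\newcommand{\LRev}{\mathrm{LRev}}
\newcommand{\Samp}{\mathrm{Samp}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\rev}{\mathrm{rev}}

\title{Third-Party Data Providers Ruin Partition Mechanisms,\\ but Not Price Lists}
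\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of one item, which has one of $n$ types, to a buyer who privately receives a signal about the type from a third-party data provider. Cai, Echenique, Fu, Ligett, Wierman and Ziani showed that the optimal revenue can exceed that of every item-type partition mechanism by a factor $\Omega(\log\log n)$, and never exceeds it by more than a factor $O(\log n)$. We close this gap, including the leading constant and the second-order term: with natural logarithms, the worst-case factor is
\[
\log n-\log\log n+O(\log\log\log n).
\]
We also determine the order of the worst-case factor for every prior. It is $\Theta(\log L+\log\log n)$, where $L$ is the number of dyadic scales occupied by the prior probabilities. Finally, we answer the question of Cai et al.\ of whether some other simple mechanism is approximately optimal. The better of item-type pricing and a single take-it-or-leave-it price list always earns a third of the optimal revenue. For regular values the price list alone earns half, which is tight. A suitable list can be sampled with no knowledge of the prior or of the provider.
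\end{abstract}

\section{Introduction}

A seller is rarely the only source of information about what she sells. An advertising platform knows which user is about to see an ad, but the advertiser may have bought tracking data on that user elsewhere. The platform then faces a buyer whose beliefs about the good, as well as his values for it, are private. She would like to know whether the simple selling formats that work against an uninformed buyer still work, and what to use if they do not.

\citet{CEFLWZ20} introduced a model of this problem. A single item has one of $n$ types, which the seller observes. A single buyer has independent private values for the types, and a data provider sends him a private signal about the realized type. Without the provider, a constant fraction of the optimal revenue is earned either by announcing the type and pricing it (item-type pricing) or by announcing nothing and posting one price (item-type bundling) \citep{DPT16,BILW20}. The main theorem of \citet{CEFLWZ20} is that a provider destroys this guarantee, even for the much larger class of \emph{item-type partition mechanisms}, which divide the types into groups and post one price per group. All such mechanisms can lose a factor $\Omega(\log\log n)$. In the other direction, item-type pricing never loses more than a factor $O(\log n)$.

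These bounds are exponentially far apart. The first goal of this paper is to determine \emph{how much revenue partition mechanisms really lose}. Our main result is that the worst-case factor is $\log n-\log\log n+O(\log\log\log n)$ (Theorem~\ref{thm:main}). To first order, the freedom to choose any partition therefore guarantees no more than item-type pricing does. Indeed, in our hard instance item-type pricing is exactly the best partition mechanism.

Our instance has a very skewed prior, whereas that of \citet{CEFLWZ20} has a uniform one, and it is natural to ask whether the skew is needed. We settle this for every prior. If the prior probabilities occupy $L$ dyadic scales, then the worst-case factor is $\Theta(\log L+\log\log n)$ (Theorem~\ref{thm:prior}). The earlier $\log\log n$ bound is thus tight for the uniform prior, a logarithmic loss requires $n^{\Omega(1)}$ scales, and every intermediate rate occurs.

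This leads to the question with which \citet{CEFLWZ20} conclude: \emph{is any class of simple mechanisms approximately optimal when a provider is present?} We show that the answer is yes. The seller posts a list with one price per type, and the buyer accepts or rejects the whole list before the type is announced. The better of this mechanism and item-type pricing earns a third of the optimal revenue (Theorem~\ref{thm:list}). The reason is that a list sampled from the buyer's value distributions acts, under all posteriors at once, as a sample of his value for the bundle. The guarantee holds even against a seller who can see the signal, and however the provider behaves (Corollary~\ref{cor:robust}).

In summary, after bounding the optimal revenue in Section~\ref{sec:opt}, we determine the worst-case loss of partition mechanisms in Section~\ref{sec:partition}, describe its dependence on the prior in Section~\ref{sec:prior}, and show that price lists avoid it in Section~\ref{sec:list}. Section~\ref{sec:provider} discusses strategic and adversarial providers. The appendices contain the proofs.

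\paragraph{Related work}
The closest work is \citet{CEFLWZ20}, whose $\Omega(\log\log n)$ bound was, to our knowledge, the best known. We use it for one part of Theorem~\ref{thm:prior}. Their model builds on \citet{DPT16}, who showed that selling one item of uncertain type without a provider is equivalent to selling many items to an additive buyer.

For an additive buyer with independent values, the study of simple mechanisms begins with \citet{HN17}. \citet{LY13} proved that selling separately loses a factor $O(\log n)$. This was sharpened to $\log n+3$ by \citet{BILW20} and to the harmonic number $H_n$ by \citet{GH26}. Applied to each posterior, the last result gives the best previous upper bound for our problem. \citet{BILW20} also showed that the better of selling separately and bundling is a $6$-approximation. The factor has recently been lowered to $2.645$ by \citet{Huang26} and to $2.5$ by \citet{GH26}. \citet{Rub16} studies partition mechanisms in this setting. Our upper bounds use the truncation and variance estimates of this literature \citep{LY13,BILW20,CDW16}. Our hard instance combines two examples of \citet{HN17}: equal revenue values, which defeat separate selling, and geometrically scaled values, which defeat bundling. The new ingredient is a signal that makes both obstructions apply to every group of types.

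Pricing at a sample is an idea of \citet{DRY15}, which \citet{GK16} brought to additive buyers. Pricing the grand bundle at a sample corresponds to a two-bidder second-price auction for the bundle, which was analyzed by \citet{BCFLW25} and \citet{Huang26}. The constants $3$ and $2$ in Theorem~\ref{thm:list} come from Huang's inequalities. Our contribution there is that one list implements such a price for all private posteriors simultaneously. In a related spirit, \citet{TTW26} use payments contingent on a hidden sample to sell to a buyer who knows his value distribution when the seller does not.

\section{Model and preliminaries}\label{sec:prelim}

We work in the model of \citet{CEFLWZ20}. The item's type $i\in[n]$ is drawn from a public prior $\pi$ with full support, and the seller observes it. The buyer is risk neutral with quasi-linear utility. His values $V(1),\dots,V(n)\ge0$ for the types are drawn independently from public distributions $D(1),\dots,D(n)$. The provider sends him a signal $s$, which the seller does not see. The joint distribution of $(i,s)$ is public, and the values are independent of $(i,s)$. An \emph{instance} consists of the prior, the value distributions and the signal distribution.

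We write $q$ for the buyer's posterior given $s$, so $q$ is a random vector with $\E[q]=\pi$. For $A\subseteq[n]$ let $q(A)=\sum_{i\in A}q(i)$. The symbols $\E_V$ and $\Pb_V$ refer to the randomness of the values with $q$ held fixed. The monopoly revenue of type $i$ is
\[
r_i=\sup_{p\ge0}\;p\cdot\Pb[V(i)\ge p].
\]
To exclude trivial cases, we assume that the $r_i$ are finite and not all zero. An indifferent buyer buys. Logarithms without a subscript are natural, and all implicit constants are absolute.

A \emph{menu with conditional prices} is a set of options $(Z,P)$ with $Z\in[0,1]^n$ and $P\in\reals^n$. The buyer picks at most one option. If the type is $i$, he then pays $P(i)$ and gets the item with probability $Z(i)$. By Theorem~3.2 of \citet{CEFLWZ20}, the revenue of any mechanism in which the buyer's interim utility is non-negative can be earned by such a menu. We let $\OPT$ be the supremum of the revenue over these menus. All menus that we construct have non-negative prices.

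\subsection{Simple mechanisms}

\begin{definition}
An \textbf{item-type partition} mechanism divides $[n]$ into groups and assigns a non-negative price to each. The seller announces the group containing the realized type and offers the item at that group's price. \textbf{Item-type pricing} is the case of singleton groups, and \textbf{item-type bundling} is the case of one group.
\end{definition}

A group $G$ with price $P$ contributes revenue
\begin{equation}\label{eq:rev}
\rev(G,P)=\E\Big[P\,q(G)\cdot\Pb_V\Big[\sum_{i\in G}q(i)V(i)\ge P\,q(G)\Big]\Big].
\end{equation}
Let $\PRev$ be the supremum of the revenue over partition mechanisms, and let $\SRev=\sum_i\pi(i)r_i$ be the supremum over item-type pricings. Clearly $\SRev\le\PRev$. We study
\[
\Gamma(\pi)=\sup_{\text{instances with prior }\pi}\frac{\OPT}{\PRev}
\qquad\text{and}\qquad
\Gamma_n=\sup_{\text{priors }\pi\text{ on }[n]}\Gamma(\pi).
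\]
Our positive result concerns the following generalization of item-type bundling.

\begin{definition}
A \textbf{price list} mechanism posts a vector $P\in\reals_+^n$ and reveals nothing about the type. If the buyer accepts, he gets the item and pays $P(i)$, where $i$ is the realized type. Otherwise there is no trade. We write $\LRev$ for the supremum of the revenue over price lists.
\end{definition}

A price list is a deterministic menu with one option. It differs from item-type pricing only in that the buyer decides before the type is announced. Like item-type bundling, it is individually rational in the interim sense, though not ex post.

\subsection{The equal revenue distribution}

A random variable $X$ has the \emph{equal revenue} (ER) distribution if $\Pb[X\ge x]=1/x$ for all $x\ge1$. We write $\mathrm{ER}_m$ for the distribution of $\min\{X,m\}$, which has monopoly revenue $1$ and mean $1+\log m$. We need two elementary estimates, proved in Appendix~\ref{app:prelim}.

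\begin{lemma}\label{lem:ER}
Let $X_1,\dots,X_k$ be independent $\mathrm{ER}_m$ variables.
\begin{itemize}
\item[(a)] If $Y\ge0$ is independent of $X_1$, then $t\cdot\Pb[X_1+Y\ge t]\le1+\E[Y]$ for all $t\ge0$.
\item[(b)] If $1\le h\le m$, then $\Pb[X_1+\dots+X_k<k\log h]\le e^{-k/(4h)}$.
\end{itemize}
\end{lemma}

We will use the previous lower bound in the following form.

\begin{proposition}[{\citealp[Section~4.2]{CEFLWZ20}}]\label{prop:old}
There are constants $c_0,C_0>0$ such that, for every sufficiently large power of two $m$, there is an instance with $m$ types, a uniform prior and i.i.d.\ ER values in which $\PRev\le C_0$ and some menu with non-negative prices earns at least $c_0\log\log m$.
\end{proposition}

\section{Optimal revenue in the presence of a data provider}\label{sec:opt}

Before turning to simple mechanisms, we set up the benchmark for our upper bounds. Let $\Rev(q)$ be the optimal revenue from selling $n$ items to an additive buyer with independent values $q(1)V(1),\dots,q(n)V(n)$. Then $\PUB=\E[\Rev(q)]$ is what the seller could earn if the signal were public.

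For a posterior $q$, a set $A\subseteq[n]$ and a number $t\ge0$, define
\[
\rho_i=q(i)r_i,\qquad R_A=\sum_{i\in A}\rho_i,\qquad
\Phi_A(t)=\sum_{i\in A}\E_V\big[\min\{q(i)V(i),t\}\big].
\]
We abbreviate $R=R_{[n]}$ and $\Phi=\Phi_{[n]}(R)$. All of these are functions of $q$, and $\E[R]=\SRev$. A posterior with $R=0$ contributes nothing to any of these quantities, so we assume $R>0$ whenever we fix a posterior.

\begin{lemma}\label{lem:bench}
For every posterior, $\Rev(q)\le R+\Phi$. Moreover, $\OPT\le\PUB\le\SRev+\E[\Phi]$.
\end{lemma}

\begin{lemma}\label{lem:phi}
Fix a posterior, a set $A\subseteq[n]$, and $t>0$ with $t\ge R_A$.
\begin{itemize}
\item[(a)] For $i\in A$ with $\rho_i>0$, we have $\Phi_{\{i\}}(t)\le\rho_i(1+\log(t/\rho_i))$. Also, $\Phi_A(t)\le R_A\log n+t$.
\item[(b)] The variance of $\sum_{i\in A}\min\{q(i)V(i),t\}$ is at most $2t^2$. If $\Phi_A(t)\ge4t$, then
\[
\Pb_V\Big[\sum_{i\in A}q(i)V(i)\ge\Phi_A(t)/2\Big]\ge1/2.
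\]
\item[(c)] If $A$ is covered by disjoint sets $A_1,\dots,A_K\subseteq[n]$, then
\[
\Phi_A(R)\le\sum_{j=1}^K\Phi_{A_j}(R_{A_j})+R\log(K+1).
\]
\end{itemize}
\end{lemma}

The first inequality of Lemma~\ref{lem:bench} is a known consequence of the benchmark of \citet{CDW16}, and parts (a) and (b) of Lemma~\ref{lem:phi} are standard \citep{BILW20,CDW16}. Part (c) says that splitting the types into $K$ sets costs only an additive $R\log(K+1)$. We prove both lemmas in Appendix~\ref{app:prelim}.

\section{Simple mechanisms in the presence of a data provider}

We first analyze partition mechanisms in the worst case over priors, then for a given prior, and finally compare them with price lists.

\subsection{Item-type partitioning}\label{sec:partition}

\begin{theorem}\label{thm:main}
We have $\Gamma_n=\log n-\log\log n+O(\log\log\log n)$. More precisely, for all sufficiently large $n$:
\begin{itemize}
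\item There is an instance with $n$ types in which $\PRev=\SRev$ and
\[
\OPT\ge\LRev\ge(\log n-\log\log n-\log\log\log n-4)\cdot\PRev.
\]
\item Every instance with $n$ types satisfies
\[
\OPT\le\PUB\le(\log n-\log\log n+2\log\log\log n+14)\cdot\PRev.
\]
\end{itemize}
\end{theorem}

The lower bound comes from the following construction. Call a set $T$ of $m$ types \emph{separated} if the prior probabilities of any two of its members differ by a factor of at least $2m^2$. For example, $[n]$ is separated when $\pi(i)$ is proportional to $(2n^2)^{-i}$.

\begin{construction}\label{con:main}
Let $T$ be a separated set of $m\ge2$ types, and let
\[
k=1+\left\lfloor\frac{m-1}{2(1+\log m)}\right\rfloor.
\]
For $i\in T$ let $V(i)=X_i/\pi(i)$, where the $X_i$ are independent $\mathrm{ER}_m$ variables. For $i\notin T$ let $V(i)=0$.

If the realized type is outside $T$, the provider reveals it. If it is $i\in T$, he sends a uniformly random $k$-element subset $S\subseteq T$ that contains $i$. A given set $S$ is equally likely under each of its members, so the posterior is $q(j)=\pi(j)/\pi(S)$ for $j\in S$.
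\end{construction}

Every type in $S$ contributes symmetrically to the buyer's expected value, so bundling should gain a factor of about $\log k$. Under a single price, however, nearly all of the expected payment comes from the most probable type that the signal and the group leave possible. A price can be tuned to only one such type, and the signal usually rules that type out. A price list can instead spread the payment evenly over the types. The next two lemmas make this precise.

\begin{lemma}\label{lem:lowP}
In Construction~\ref{con:main}, $\PRev=\SRev=m$.
\end{lemma}

\begin{lemma}\label{lem:lowL}
In Construction~\ref{con:main}, $\LRev\ge m(\log m-\log\log m-\log\log\log m-4)$ for all sufficiently large $m$.
\end{lemma}

For the upper bound, Lemmas~\ref{lem:bench} and~\ref{lem:phi}(a) already give $\PUB\le(\log n+2)\SRev$. To gain the term $\log\log n$ we use two further kinds of partition. The first groups together types with similar monopoly revenues. For $\ell\in\mathbb{Z}$, define the \emph{class} $C_\ell=\{i:2^\ell\le r_i<2^{\ell+1}\}$, and let
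\[
\Psi=\sum_\ell\Phi_{C_\ell}(R_{C_\ell}).
\]

\begin{lemma}\label{lem:classes}
In every instance, $\E[\Psi]\le\big(4+8\log_2(1+\log n)\big)\PRev$.
\end{lemma}

The second kind groups one type $a$ with all the types that are far more valuable, which lets the seller charge far more than $r_a$ when the type is $a$. Set
\[
\lambda=\log\log n,\qquad\beta=\frac{\log n}{\lambda},\qquad\tau=\frac{\log n}{\lambda^2},\qquad N=\frac{\lambda n}{4},
\]
and take $n$ large enough that $\lambda\ge1$, $\beta\ge4$, $\tau\ge1$ and $N>1$. For a type $a$ with $r_a>0$, let $H(a)=\{j:r_j\ge Nr_a\}$. Given a posterior, define
\begin{align*}
U&=\{a:\ r_a>0,\ \Phi_{H(a)}(R)<\beta R\},\\
W&=\{a:\ r_a>0,\ \Phi_{H(a)}(R)\ge\beta R,\ \rho_a\le\tau R/n\}.
\end{align*}
A type with $\rho_a>\tau R/n$ contributes at most $\rho_a(1+\log(n/\tau))$ to $\Phi$, which is the rate we are aiming for. Every other type with $r_a>0$ lies in $U$ or in $W$, and these sets are controlled as follows.

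\begin{lemma}\label{lem:W}
In every instance, $\E[R_W]\le(8/\lambda)\,\PRev$.
\end{lemma}

\begin{lemma}\label{lem:U}
In every instance with $n$ sufficiently large, $\E[\Phi_U(R)]\le2\beta\,\PRev$.
\end{lemma}

Appendix~\ref{app:main} proves these five lemmas and deduces Theorem~\ref{thm:main}.

\subsection{Item-type partitioning under a given prior}\label{sec:prior}

Call $\lfloor\log_2\pi(i)\rfloor$ the \emph{scale} of type $i$, and let $L(\pi)\in[n]$ be the number of distinct scales. Together with $n$, this one number determines the order of the worst-case loss.

\begin{theorem}\label{thm:prior}
For all sufficiently large $n$ and every prior $\pi$ on $[n]$,
\[
\Gamma(\pi)=\Theta\big(\log L(\pi)+\log\log n\big).
\]
More precisely, there are absolute constants $c,C>0$ such that:
\begin{itemize}
\item $|\Gamma(\pi)-\log L(\pi)|\le C\log\log n$;
\item $\Gamma(\pi)\ge c\log\log n$.
\end{itemize}
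\end{theorem}

In particular, $\Gamma(\pi)=\Theta(\log\log n)$ for the uniform prior, and more generally whenever all prior probabilities are at least $2^{-(\log n)^{O(1)}}$. At the other extreme, the geometric prior $\pi(i)\propto2^{-i}$ already has $\Gamma(\pi)=(1+o(1))\log n$.

A prior with many scales contains a large separated set, so Construction~\ref{con:main} applies. A prior with few scales has many types of the same scale, and there we embed the instance of \citet{CEFLWZ20}.

\begin{construction}\label{con:embed}
Let $T$ be a set of $m$ types of the same scale, where $m$ is a sufficiently large power of two, and let $\alpha=\min_{i\in T}\pi(i)$. Values are i.i.d.\ ER on $T$ and zero elsewhere. Identify $T$ with the types of the instance in Proposition~\ref{prop:old}. If the realized type is $i\in T$, then with probability $\alpha/\pi(i)$ the provider signals as in that instance. In all other cases he reveals the type, using new symbols.
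\end{construction}

The theorem follows from Lemmas~\ref{lem:lowP} and~\ref{lem:lowL} and the next two lemmas. The proofs are in Appendix~\ref{app:prior}.

\begin{lemma}\label{lem:embed}
In Construction~\ref{con:embed}, $\OPT/\PRev\ge\frac{c_0}{C_0+1}\log\log m$.
\end{lemma}

\begin{lemma}\label{lem:priorup}
For $n\ge3$, every instance with prior $\pi$ satisfies $\PUB\le(\log L(\pi)+O(\log\log n))\,\PRev$.
\end{lemma}

\subsection{Price lists}\label{sec:list}

The mechanism that beats every partition in Construction~\ref{con:main} is just a price list. We now show that price lists, together with item-type pricing, are approximately optimal in every instance. A distribution is \emph{regular} if its revenue curve, as a function of the probability of sale, is concave.

\begin{theorem}\label{thm:list}
In every instance, $\OPT\le3\max\{\SRev,\LRev\}$. More precisely, let $\Samp\le\LRev$ be the expected revenue of Mechanism~\ref{mech:sample} below.
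\begin{itemize}
\item For arbitrary value distributions, $\OPT\le\PUB\le\SRev+2\,\Samp$.
\item For regular value distributions, $\OPT\le\PUB\le2\,\Samp$. The factor $2$ cannot be lowered, even when comparing $\OPT$ with $\LRev$.
\end{itemize}
\end{theorem}

\begin{mechanism}\label{mech:sample}
For each type $i$, the seller draws $P(i)$ from $D(i)$, independently of everything else. She then posts the price list $P$.
\end{mechanism}

Given a posterior $q$, let $B=\sum_iq(i)V(i)$ be the buyer's expected value for the item, and let $B'$ be an independent copy of $B$. Write $M(q)=\E[\min\{B,B'\}\mid q]$. The seller does not know $q$, but the buyer evaluates the list under $q$, and its cost to him is distributed exactly as $B$. This gives the following.

\begin{lemma}\label{lem:sample}
Conditional on any posterior $q$, Mechanism~\ref{mech:sample} earns at least $M(q)/2$. Moreover, $M(q)\ge\Phi-R$.
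\end{lemma}

Lemmas~\ref{lem:bench} and~\ref{lem:sample} already give $\PUB\le2\,\SRev+2\,\Samp$, and hence a self-contained $4$-approximation. For the constants in Theorem~\ref{thm:list} we use the following result, stated in our notation.

\begin{proposition}[{\citealp[Section~3]{Huang26}}]\label{prop:huang}
For an additive buyer with independent non-negative values $q(i)V(i)$ of finite monopoly revenue, $\Rev(q)\le R+M(q)$. If the values are regular, then $\Rev(q)\le M(q)$. Furthermore, for every $\varepsilon>0$ there are two independent regular values for which the optimal revenue is at least $2-\varepsilon$ times the (positive) revenue of grand bundling.
\end{proposition}

The proofs of Lemma~\ref{lem:sample} and Theorem~\ref{thm:list} are in Appendix~\ref{app:list}.

\section{The behavior of the data provider}\label{sec:provider}

We have treated the signal distribution as given. \citet{CEFLWZ20} also let the provider choose how much of his own information to pass on, either to maximize his revenue or to minimize the seller's. Their Theorem~5.1 states that passing on everything maximizes the provider's revenue. In Constructions~\ref{con:main} and~\ref{con:embed} we may take the provider's information to be the signal itself. Our lower bounds therefore hold for a strategic provider who uses this revenue-maximizing scheme.

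The positive result needs no model of the provider at all.

\begin{corollary}\label{cor:robust}
Fix the value distributions and $\varepsilon\in(0,1)$. There is a single random choice between item-type pricing and a price list that earns at least $(1-\varepsilon)\PUB/3$ for every prior and every signal distribution. For regular values, Mechanism~\ref{mech:sample} earns at least $\PUB/2$ for every prior and every signal distribution.
\end{corollary}

\begin{proof}
With probability $1/3$, run item-type pricing with prices that earn at least $(1-\varepsilon)r_i$ from each type $i$. Otherwise run Mechanism~\ref{mech:sample}. Neither step depends on the prior or the signal distribution, and the revenue is at least $(1-\varepsilon)(\SRev+2\,\Samp)/3$. Both claims now follow from Theorem~\ref{thm:list}.
\end{proof}

An adversarial provider can still reduce the optimal revenue itself. He cannot prevent a simple mechanism from collecting a constant fraction of what remains.

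\section{Concluding remarks}

In the presence of a data provider, item-type partition mechanisms can lose a factor $(1+o(1))\log n$, and the order of the worst-case loss under a given prior is determined by the number of scales it occupies. The loss can be avoided by a small change of format, in which the buyer agrees to type-dependent prices before he learns the type.

Several questions remain. Our bounds do not determine the third-order term of $\Gamma_n$, or the constant in front of $\log\log n$ for the uniform prior. We do not know whether the factor $3$ in Theorem~\ref{thm:list} is tight; the best factor is unknown even without a provider \citep{GH26}. It would also be interesting to analyze sellers who send a randomized signal before posting a price, and markets with several privately informed buyers.

\appendix

\section{Proofs of the preliminary lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:ER}]
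(a) For every $y\ge0$,
\[
t\cdot\Pb[X_1\ge t-y]\le\max\{t-y,0\}\cdot\Pb[X_1\ge t-y]+y\le1+y.
\]
Now average over $y=Y$.

(b) Let $Z_i=\min\{X_i,h\}$. Then $\E[Z_i]=1+\log h$ and $\E[Z_i^2]=2h-1$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, every $\theta>0$ satisfies
\[
\E[e^{-\theta Z_i}]\le\exp\big(-\theta(1+\log h)+\theta^2h\big).
\]
By Markov's inequality, $\Pb[\sum_iZ_i<k\log h]\le\exp(k(\theta^2h-\theta))$. Take $\theta=1/(2h)$ and use $X_i\ge Z_i$.
\end{proof}

In the next two proofs we fix $q$ and write $x_i=q(i)V(i)$. These variables are independent, and
\begin{equation}\label{eq:tail}
\Pb_V[x_i\ge y]\le\rho_i/y\qquad\text{for all }y>0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
We use the marginal mechanism argument of \citet{HN17}. Take an incentive compatible and individually rational mechanism for the values $x=(x_1,\dots,x_n)$, with allocation $z(x)$ and payment $p(x)$. Let $F$ be the smallest index of a largest coordinate of $x$.

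Fix $i$ and $x_{-i}$. As functions of $x_i$, the allocation $z_i(x)$ and the payment $p_i(x)=p(x)-\sum_{j\ne i}z_j(x)x_j$ form an incentive compatible and individually rational mechanism for one item. For one item a posted price is optimal \citep{Mye81}. Applying this to the distribution of $x_i$ conditioned on $F=i$ gives
\[
\E_V[p_i(x)\one\{F=i\}\mid x_{-i}]\le\sup_{y\ge0}\;y\cdot\Pb_V[x_i\ge y,\ F=i\mid x_{-i}]\le\rho_i.
\]
Summing over $i$, we obtain $\E_V[p(x)]\le R+\sum_j\E_V[x_j\one\{F\ne j\}]$. The event $F\ne j$ requires $x_i\ge x_j$ for some $i\ne j$. Given $x_j>0$, this has probability at most $\min\{1,R/x_j\}$ by \eqref{eq:tail}. Hence $\E_V[x_j\one\{F\ne j\}]\le\E_V[\min\{x_j,R\}]$, and $\Rev(q)\le R+\Phi$. Taking expectations gives $\PUB\le\SRev+\E[\Phi]$.

Finally, take any menu with conditional prices and condition on a signal with posterior $q$. An option $(Z,P)$ gives the buyer utility $\sum_iZ(i)x_i-\sum_iq(i)P(i)$ and gives the seller $\sum_iq(i)P(i)$ in expectation. The menu thus acts as an ordinary menu for the values $x$, and earns at most $\Rev(q)$. So $\OPT\le\PUB$.
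\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
If $\rho_i=0$ then $x_i=0$ almost surely, so we may discard such types.

(a) By \eqref{eq:tail} and the inequality $1+\log y\le y$,
\[
\Phi_{\{i\}}(t)\le\int_0^t\min\Big\{1,\frac{\rho_i}{y}\Big\}dy
=\rho_i\Big(1+\log\frac t{\rho_i}\Big)
=\rho_i\log n+\rho_i\Big(1+\log\frac t{n\rho_i}\Big)
\le\rho_i\log n+\frac tn.
\]
Sum over $i\in A$.

(b) We have $\E_V[\min\{x_i,t\}^2]=\int_0^t2y\,\Pb_V[x_i\ge y]\,dy\le2\rho_it$. So $Y=\sum_{i\in A}\min\{x_i,t\}$ has mean $\Phi_A(t)$ and variance at most $2R_At\le2t^2$. If $\Phi_A(t)\ge4t$, Chebyshev's inequality gives $\Pb_V[Y<\Phi_A(t)/2]\le2t^2/(2t)^2=1/2$. The claim follows because $\sum_{i\in A}x_i\ge Y$.

(c) If $R_{A_j}>0$, integrating \eqref{eq:tail} from $R_{A_j}$ to $R$ gives
\[
\Phi_{A_j}(R)\le\Phi_{A_j}(R_{A_j})+R_{A_j}\log(R/R_{A_j}).
\]
The numbers $R_{A_j}/R$ sum to at most $1$, so they extend to a probability distribution on $K+1$ points. Its entropy is at most $\log(K+1)$. Summing over $j$ proves the claim.
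\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:lowP}]
We have $r_i=1/\pi(i)$ on $T$ and $r_i=0$ elsewhere, so $\SRev=m$. Fix a group $G$ and a price $P>0$, and let $g=|G\cap T|$. It suffices to show that $\rev(G,P)\le g$.

When the type is outside $T$, the buyer knows that the item is worthless and does not buy. For $i\in G\cap T$, let $t_i=P\pi(i)$ and $c_i=t_i\cdot\Pb[\text{sale}\mid\text{type }i]$, so that $\rev(G,P)=\sum_{i\in G\cap T}c_i$. A buyer who sees $S$ and $G$ buys exactly when
\[
\sum_{j\in G\cap S}X_j\ge\sum_{j\in G\cap S}t_j.
\]
If the type is $i$, then $i\in S$. A sale therefore requires $X_i+Y_i\ge t_i$, where $Y_i=\sum_{j\in(G\cap S)\setminus\{i\}}X_j$. There are three cases.
\begin{enumerate}
\item If $t_i\le1/2$, then $c_i\le1/2$.
\item If $t_i>m^2$, then $c_i=0$, because $X_i+Y_i\le km\le m^2$.
\item Suppose that $1/2<t_i\le m^2$. Conditional on type $i$, the variable $Y_i$ is independent of $X_i$, and each other member of $T$ lies in $S$ with probability $(k-1)/(m-1)$. By Lemma~\ref{lem:ER}(a) and the choice of $k$,
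\[
c_i\le1+(g-1)\,\frac{k-1}{m-1}\,(1+\log m)\le1+\frac{g-1}2.
\]
\end{enumerate}
Since $T$ is separated, at most one type falls in the third case. If none does, then $\rev(G,P)\le g/2$. If one does, then $\rev(G,P)\le1+\frac{g-1}2+\frac{g-1}2=g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lowL}]
Let $h=k/(4\log\log m)$. For large $m$ we have $k\ge m/(3\log m)$ and $1\le h\le m$. Post the list with $P(i)=(\log h)/\pi(i)$ on $T$ and $P(i)=0$ elsewhere.

Given the signal $S$, the buyer's expected value is $\sum_{j\in S}X_j/\pi(S)$ and his expected payment is $k\log h/\pi(S)$. By Lemma~\ref{lem:ER}(b), he accepts with probability at least $1-1/\log m$, conditional on any $S$ and any type in $S$. The revenue is therefore at least
\[
\sum_{i\in T}\pi(i)P(i)\Big(1-\frac1{\log m}\Big)=m\log h\,\Big(1-\frac1{\log m}\Big)\ge m(\log h-1).
\]
Finally, $\log h\ge\log m-\log\log m-\log\log\log m-\log12$, and $1+\log12<4$.
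\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Let $J=\lfloor\log_2(1+\log n)\rfloor$. Fix a class $C=C_\ell$ and write $\phi=\Phi_C(R_C)$. Consider a posterior with $q(C)>0$ and $\phi\ge4R_C$. We have $2^\ell q(C)\le R_C\le2^{\ell+1}q(C)$, and $\phi\le(1+\log n)R_C$ by Lemma~\ref{lem:phi}(a). Therefore
\[
2\cdot2^\ell\le\frac{\phi}{2q(C)}\le(1+\log n)\,2^\ell.
\]
Hence some $j\in\{1,\dots,J\}$ satisfies $\phi/4<2^{\ell+j}q(C)\le\phi/2$. By Lemma~\ref{lem:phi}(b), the group $C$ sells at price $2^{\ell+j}$ with probability at least $1/2$. For this price and posterior, the quantity inside the expectation in \eqref{eq:rev} is at least $\phi/8$.

Every other posterior has $\phi\le4R_C$. It follows that
\[
\E[\Phi_{C_\ell}(R_{C_\ell})]\le4\,\E[R_{C_\ell}]+8\sum_{j=1}^J\rev(C_\ell,2^{\ell+j}).
\]
The classes are disjoint, so $\sum_\ell\rev(C_\ell,2^{\ell+j})\le\PRev$ for each $j$. Summing over $\ell$ gives $\E[\Psi]\le4\,\SRev+8J\,\PRev$.
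\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Fix a type $a$ with $r_a>0$. Consider the group $G=\{a\}\cup H(a)$ at price $P=Nr_a$. Neither the group nor the price depends on the posterior. Since $P\le r_j$ for all $j\in H(a)$, every posterior satisfies
\[
N\rho_a\le P\,q(G)\le N\rho_a+R.
\]
Suppose that $a\in W$. Then $N\rho_a\le N\tau R/n=\beta R/4$. As $\beta\ge4$, we get
\[
P\,q(G)\le\beta R/2\le\Phi_{H(a)}(R)/2
\qquad\text{and}\qquad
\Phi_{H(a)}(R)\ge4R.
\]
By Lemma~\ref{lem:phi}(b), applied to $H(a)$ with $t=R$, the buyer buys with probability at least $1/2$. Hence
\[
\PRev\ge\rev(G,P)\ge\frac N2\,\E[\rho_a\one\{a\in W\}].
\]
Summing over the at most $n$ choices of $a$ gives $\E[R_W]\le(2n/N)\PRev=(8/\lambda)\PRev$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Fix a posterior for which $U$ is non-empty, and let $a\in U$ minimize $r_a$. Then $U\subseteq H(a)\cup A$, where $A=\{j:r_a\le r_j<Nr_a\}$. Since $a\in U$, we have $\Phi_{H(a)}(R)<\beta R$. The set $A$ is covered by at most $\log_2N+2$ classes. By Lemma~\ref{lem:phi}(c),
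\[
\Phi_U(R)\le\beta R+\Psi+R\log(\log_2N+3).
\]
This also holds when $U$ is empty. Taking expectations and using Lemma~\ref{lem:classes} gives $\E[\Phi_U(R)]\le(\beta+O(\log\log n))\PRev$, which is at most $2\beta\,\PRev$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, take $\pi(i)\propto(2n^2)^{-i}$ and $T=[n]$ in Construction~\ref{con:main}, and apply Lemmas~\ref{lem:lowP} and~\ref{lem:lowL}.

For the second part, fix a posterior, and let $Q$ be the set of types with $r_i>0$ that lie in neither $U$ nor $W$. Then $\Phi=\Phi_Q(R)+\Phi_W(R)+\Phi_U(R)$. We bound the three terms using Lemma~\ref{lem:phi}(a). Every $i\in Q$ has $\rho_i>\tau R/n$, so
\[
\Phi_Q(R)\le R_Q\log(n/\tau)+R.
\]
Since $\log\tau\le\lambda$,
\[
\Phi_W(R)\le R_W\log n+R\le R_W\log(n/\tau)+R+\lambda R_W.
\]
Let $\theta=\log\tau/\log n$, so that $0\le\theta\le1/\beta$. Then
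\[
\Phi_U(R)\le(1-\theta)(R_U\log n+R)+\theta\,\Phi_U(R)\le R_U\log(n/\tau)+R+\Phi_U(R)/\beta.
\]
Adding the three bounds gives
\[
\Phi\le(\log(n/\tau)+3)R+\lambda R_W+\Phi_U(R)/\beta.
\]
Now take expectations. By Lemmas~\ref{lem:bench}, \ref{lem:W} and~\ref{lem:U},
\[
\PUB\le(\log(n/\tau)+4)\,\SRev+8\,\PRev+2\,\PRev\le(\log(n/\tau)+14)\,\PRev.
\]
This is the claimed bound, since $\log(n/\tau)=\log n-\log\log n+2\log\log\log n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:prior}}\label{app:prior}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $\mathcal E$ be the event that the provider signals as in the instance of Proposition~\ref{prop:old}. It has probability $m\alpha$, and the buyer can tell from his signal whether it occurred. Conditional on $\mathcal E$, the type is uniform on $T$ and we have exactly that instance.

A partition mechanism induces a partition mechanism on $T$, so it earns at most $C_0$ conditional on $\mathcal E$. Outside $\mathcal E$ the buyer knows the type, so the contribution to the revenue is at most $\sum_{i\in T}(\pi(i)-\alpha)r_i$. This is at most $m\alpha$, because $r_i=1$ and $\pi(i)<2\alpha$ on $T$. Hence $\PRev\le(C_0+1)m\alpha$.

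Now offer the menu of Proposition~\ref{prop:old}, with allocation and price zero on the types outside $T$. It earns at least $c_0\log\log m$ conditional on $\mathcal E$, and a non-negative amount otherwise. Hence $\OPT\ge m\alpha\,c_0\log\log m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:priorup}]
Let $A_0=\{i:\pi(i)r_i<\SRev/n^2\}$ and $A=[n]\setminus A_0$. We have $\E[R_{A_0}]\le\SRev/n$, so Lemma~\ref{lem:phi}(a) gives $\E[\Phi_{A_0}(R)]\le2\,\SRev$.

Every $i\in A$ satisfies $\SRev/n^2\le\pi(i)r_i\le\SRev$. For the types in $A$ of any one scale, the numbers $r_i$ therefore lie in an interval whose endpoints have ratio $2n^2$. These types are covered by at most $2\log_2n+3$ classes, so $A$ is covered by $K\le L(\pi)(2\log_2n+3)$ classes. By Lemma~\ref{lem:phi}(c), $\Phi_A(R)\le\Psi+R\log(K+1)$. Lemmas~\ref{lem:bench} and~\ref{lem:classes} now give
\[
\PUB\le(3+\log(K+1))\,\SRev+\E[\Psi]\le(\log L(\pi)+O(\log\log n))\,\PRev.\qedhere
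\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prior}]
Write $L=L(\pi)$ and let $d=2+\lceil2\log_2L\rceil$. List the occupied scales in increasing order, and choose one type from each of the scales in positions $1,d+1,2d+1,\dots$. This gives a set $T$ of $m=\lceil L/d\rceil$ types. Any two of them have scales differing by at least $d$, so their probabilities differ by a factor of more than $2^{d-1}\ge2L^2\ge2m^2$. Thus $T$ is separated. If $L$ exceeds a suitable absolute constant, Lemmas~\ref{lem:lowP} and~\ref{lem:lowL} give
\begin{equation}\label{eq:manyscales}
\Gamma(\pi)\ge\log L-O(\log\log L).
\end{equation}
For smaller $L$ we have $\Gamma(\pi)\ge1\ge\log L-O(1)$. Together with Lemma~\ref{lem:priorup} and $L\le n$, this proves the first item.

If $L\ge\sqrt n$, the second item follows from \eqref{eq:manyscales}. Otherwise some scale contains more than $\sqrt n$ types. We can then apply Lemma~\ref{lem:embed} with a power of two $m\ge\sqrt n/2$, which gives $\Gamma(\pi)=\Omega(\log\log n)$.

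Finally, the two items imply $\log L\le\Gamma(\pi)+C\log\log n\le(1+C/c)\,\Gamma(\pi)$. Hence $\Gamma(\pi)=\Theta(\log L+\log\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:list}}\label{app:list}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Throughout, we condition on a signal with posterior $q$. The list is independent of the type, the signal and the values, so seeing it does not change the posterior. If the buyer accepts, his expected payment is $B'=\sum_iq(i)P(i)$, which is an independent copy of $B$. He accepts exactly when $B\ge B'$. By symmetry, the revenue is
\[
\E[B'\one\{B\ge B'\}]=\tfrac12\,\E\big[B'\one\{B\ge B'\}+B\one\{B'\ge B\}\big]\ge\tfrac12M(q).
\]

For the second claim, let $Y=\sum_i\min\{q(i)V(i),R\}\le B$, and define $Y'\le B'$ in the same way from the list. By Lemma~\ref{lem:phi}(b), $\E[(Y-Y')^2]\le4R^2$. Therefore
\[
M(q)\ge\E[\min\{Y,Y'\}]=\Phi-\tfrac12\,\E|Y-Y'|\ge\Phi-R.\qedhere
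\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Mechanism~\ref{mech:sample} is a distribution over price lists, so $\Samp\le\LRev$. By Lemma~\ref{lem:sample}, $\E[M(q)]\le2\,\Samp$. Apply Proposition~\ref{prop:huang} to each posterior, discarding the types with $q(i)=0$ and noting that positive scaling preserves regularity. Taking expectations gives $\PUB\le\SRev+2\,\Samp$ in general, and $\PUB\le2\,\Samp$ for regular values. Lemma~\ref{lem:bench} gives $\OPT\le\PUB$.

For tightness, take two equally likely types and an uninformative signal, and let $V(1)$ and $V(2)$ be twice the two values in the last part of Proposition~\ref{prop:huang}. Then $\OPT=\Rev(\pi)$ is the optimal revenue of that example. A price list acts as the single bundle price $(P(1)+P(2))/2$, so $\LRev$ is the example's grand bundling revenue. Hence $\OPT\ge(2-\varepsilon)\LRev$.
\end{proof}

\end{document}
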